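\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\bE}{\mathbf E}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Exceptional collections without semisimplicity]{Fano manifolds with exceptional collections of maximal length and non-semisimple quantum cohomology}
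\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\geq 6$ we construct a rational Fano manifold that has an exceptional collection of length equal to the rank of its cohomology, and whose big quantum cohomology is nowhere semisimple.
This disproves, for Fano manifolds, the Bayer--Manin form of Dubrovin's conjecture.
The basic example is a complete intersection of three divisors in $\PP^2\times\PP^2\times\PP^4\times\PP^1$.
Semisimplicity fails because the norm of the quantum Euler class vanishes identically.
The collection comes from a result on surfaces: the blow-up of an unnodal Enriques surface at a general point has an exceptional collection of thirteen line bundles.
As a consequence, our Fano manifolds contain quasi-phantom categories.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Semisimple quantum cohomology and exceptional collections}

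All varieties in this paper are complex and projective, and $D^b(V)$ denotes the bounded derived category of coherent sheaves on $V$.
Objects $E_1,\dots,E_r$ of $D^b(V)$ form an \emph{exceptional collection} if $\Ext^*(E_i,E_i)=\C$ and $\Ext^*(E_j,E_i)=0$ for $i<j$.
The collection is \emph{full} if it generates $D^b(V)$.
Dubrovin predicted that the genus-zero Gromov--Witten theory of a Fano manifold detects full collections.

\begin{conjecture}[Dubrovin \cite{Dub}]\label{conj-full}
The big quantum cohomology of a Fano manifold $V$ is generically semisimple if and only if $D^b(V)$ has a full exceptional collection.
\end{conjecture}

An exceptional collection has length at most $\sum_p h^{p,p}(V)$, and we say that it has \emph{maximal length} if equality holds.
Bayer and Manin \cite{BM} singled out the part of quantum cohomology carried by $\bigoplus_pH^{p,p}(V)$.
In the corresponding form of the conjecture, a condition on the length takes the place of fullness.

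\begin{conjecture}[Bayer--Manin form]\label{conj-length}
The $(p,p)$-part of the big quantum cohomology of a Fano manifold $V$ is generically semisimple if and only if $D^b(V)$ has an exceptional collection of maximal length.
\end{conjecture}

We say that $V$ is of \emph{Hodge--Tate type} if $h^{p,q}(V)=0$ for $p\neq q$.
In this case the $(p,p)$-part is the whole quantum cohomology.
Hertling, Manin and Teleman \cite{HMT} proved that generic semisimplicity of quantum cohomology forces $V$ to be of Hodge--Tate type.
Both conjectures hold for del Pezzo surfaces \cite{BM}, and Bayer \cite{Bay} showed that semisimplicity is preserved by blowing up points.

\subsection{The role of the Fano condition}

\subsubsection{Surfaces}
Without the Fano condition, Conjecture \ref{conj-length} is false.
The classical Godeaux surface \cite{BGS} and the Burniat surfaces with $K^2=6$ \cite{AO} have exceptional collections of maximal length.
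Their canonical classes are ample, so their quantum products are cup products.
The orthogonal complement of such a collection is a \emph{quasi-phantom}: a nonzero admissible subcategory with zero Hochschild homology and finite Grothendieck group.
Krah \cite{Kra} found a collection of maximal length that is not full on the blow-up of $\PP^2$ at ten points. There the quantum cohomology is semisimple by \cite{Bay}.

\subsubsection{Fano hosts}
One can try to embed the derived category of such a surface in that of a Fano manifold, called a \emph{host}.
Kiem and Lee \cite{KL} obtained Fano orbifolds with quasi-phantoms in this way.
To test Conjecture \ref{conj-length}, one wants a smooth host in which the complement of the surface is generated by exceptional objects.

Kuznetsov \cite{Kuz} constructed hosts of this kind for general Enriques surfaces.
They are of Hodge--Tate type and have no full exceptional collection.
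However, an Enriques surface has no exceptional collection of maximal length, even numerically, by a theorem of Vial \cite{Via}.
So this construction does not by itself decide Conjecture \ref{conj-length}.

\subsection{Main result}

Let $F_0,\dots,F_4$ be quadratic forms in $x=(x_0,x_1,x_2)$ and let $G_0,\dots,G_4$ be quadratic forms in $y=(y_0,y_1,y_2)$.
Define $X\subset\PP^2_x\times\PP^2_y\times\PP^4_z\times\PP^1_w$ by
\begin{equation}\label{eq-X}
\sum_{i=0}^4z_iF_i(x)=0,\qquad \sum_{i=0}^4z_iG_i(y)=0,\qquad z_3w_1=z_4w_0 .
\end{equation}

\begin{theorem}\label{main}
The forms $F_i,G_i$ can be chosen so that the following hold for every $k\geq0$.
\begin{enumerate}
\item $X\times\PP^k$ is a rational Fano manifold of dimension $6+k$ and of Hodge--Tate type. Its cohomology has rank $64(k+1)$.
\item $D^b(X\times\PP^k)$ has an exceptional collection of length $64(k+1)$.
\item The big quantum cohomology of $X\times\PP^k$ is nowhere semisimple.
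\end{enumerate}
In particular, Conjecture \ref{conj-length} is false in every dimension $n\geq6$.
\end{theorem}

The manifold $X$ is a host for an Enriques surface blown up at sixteen points.
Vial's numerical obstruction disappears on non-minimal surfaces \cite{Via}.
The main step is to show that an actual collection exists after a single blow-up.
Recall that an Enriques surface is \emph{unnodal} if it contains no smooth rational curve.

\begin{proposition}\label{prop-thirteen}
Let $S$ be an unnodal Enriques surface.
There is a nonempty Zariski open set $S^\circ\subset S$ such that, for every $p\in S^\circ$, the blow-up of $S$ at $p$ has an exceptional collection of $13$ line bundles.
\end{proposition}

We construct $X$ in Section \ref{sec-construction}.
By a theorem of Abrams \cite{Abr}, semisimplicity is equivalent to invertibility of the \emph{quantum Euler class}.
In Section \ref{sec-euler} we follow the norm of this class through two blow-ups, using Iritani's decomposition theorem \cite{Iri}, and prove Theorem \ref{main}.
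Proposition \ref{prop-thirteen} is proved in Section \ref{sec-bundles}.

\subsection{Applications of Theorem \ref{main}}

\subsubsection{Quasi-phantoms}
The collection in Theorem \ref{main} is not full.

\begin{corollary}\label{cor-phantom}
The category $D^b(X)$ contains a quasi-phantom with Grothendieck group $\Z/2$.
No $X\times\PP^k$ has a full exceptional collection.
\end{corollary}

\begin{remark}
Thus Theorem \ref{main} does not disprove Conjecture \ref{conj-full}, since both of its conditions fail for $X\times\PP^k$.
It shows that fullness in that conjecture cannot be weakened to maximal length.
We do not decide Conjecture \ref{conj-length} in dimension less than six.
\end{remark}

\subsubsection{The Hodge--Tate condition}
Theorem \ref{main} also shows that the converse of the Hertling--Manin--Teleman theorem fails for Fano manifolds.
For this weaker statement dimension four is enough.

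\begin{corollary}\label{cor-HT}
For every $n\geq4$ there is a Fano $n$-fold of Hodge--Tate type whose big quantum cohomology is nowhere semisimple.
\end{corollary}

This corollary does not need Proposition \ref{prop-thirteen}.
It follows from \cite{Iri} and the known Fano hosts of Enriques surfaces.

\section{Fano manifolds from Enriques surfaces}\label{sec-construction}

We refer to \cite[Chapter VIII]{BHPV} for the basic theory of Enriques surfaces.
The model in Section \ref{sec-enriques} is classical and is the one used in \cite{Kuz}.
That the fourfold $M$ of Section \ref{sec-three} is a Fano host was observed by Tufo.

\subsection{The Enriques surface}\label{sec-enriques}

Put $\cE=\cO(2,0)\oplus\cO(0,2)$ on $\PP^2\times\PP^2$, and let $\PP(\cE)$ be the bundle of its one-dimensional quotients.
The line bundle $\cO_{\PP(\cE)}(1)$ is globally generated.
In fibre coordinates $[u:v]$, the pair $(F_i,G_i)$ is its section $s_i=uF_i(x)+vG_i(y)$.
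Define
\begin{align*}
S&=\{s_0=s_1=s_2=0\}\subset\PP(\cE), \qquad \Gamma=S\cap\{s_3=s_4=0\},\\
Y&=\Big\{\sum_{i=0}^4 z_iF_i(x)=\sum_{i=0}^4 z_iG_i(y)=0\Big\}\subset\PP^2\times\PP^2\times\PP^4 .
\end{align*}
By Bertini's theorem, the following conditions hold on a nonempty Zariski open set of tuples $(s_0,\dots,s_4)$.
\begin{enumerate}
\item[(A)] Neither $F_0,F_1,F_2$ nor $G_0,G_1,G_2$ have a common zero, and $S$ is a smooth surface.
\item[(B)] $Y$ is smooth of dimension six, and $\Gamma$ is finite and reduced.
\end{enumerate}

\begin{lemma}\label{lem-enriques}
Under (A) and (B), the surface $S$ is an Enriques surface and $\Gamma$ consists of $16$ points.
\end{lemma}

\begin{proof}
Let $\iota(x:y)=(x:-y)$ act on $\PP^5$.
The open set $\{uv\neq0\}$ of $\PP(\cE)$ is the quotient by $\iota$ of the complement of the two fixed planes.
By (A), it contains $S$, and
\[
\widetilde S=\{F_i(x)+G_i(y)=0,\ i=0,1,2\}\subset\PP^5
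\]
misses the fixed planes.
Hence $\widetilde S\to S$ is an \'etale double cover.
So $\widetilde S$ is a smooth intersection of three quadrics, which is a K3 surface, and $S$ is an Enriques surface.
The preimage of $\Gamma$ is cut out by five quadrics, so $|\Gamma|=2^5/2=16$.
\end{proof}

\begin{lemma}\label{lem-choice}
There is a tuple satisfying (A) and (B) for which $S$ is unnodal.
Given a nonempty Zariski open set $S^\circ\subset S$, one can moreover arrange that $\Gamma\subset S^\circ$ by changing only $s_3$ and $s_4$.
\end{lemma}

\begin{proof}
Start with any tuple satisfying (A) and (B), and let $S_\tau$ be a small deformation of $S$.
The double cover deforms to $\widetilde S_\tau\to S_\tau$.
The bundle $\cO_{\widetilde S}(1)$ is the pullback of $\cO(1,0)|_S$, which deforms because $H^2(S,\cO_S)=0$.
The bundles $\cO_{\widetilde S}(1)$ and $\cO_{\widetilde S}(2)$ have no higher cohomology, so their sections deform $\iota$-equivariantly.
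Therefore $\widetilde S_\tau$ is cut out in $\PP^5$ by three $\iota$-invariant quadrics close to the original ones.
An invariant quadric has the form $F(x)+G(y)$.
Thus $S_\tau$ comes from a nearby tuple, which still satisfies (A) and (B).

By the local Torelli theorem, for very general $\tau$ the group $\Pic(\widetilde S_\tau)$ has no nonzero anti-invariant class.
A smooth rational curve on $S_\tau$ would split into two disjoint curves on $\widetilde S_\tau$, and their difference would be an anti-invariant class of square $-4$.
So $S_\tau$ is unnodal.

Now fix $s_0,s_1,s_2$ with $S$ unnodal.
Condition (B) holds for general $s_3,s_4$.
Two general members of a base-point-free linear system have no common point on $S\setminus S^\circ$, which has dimension at most one.
\end{proof}

From now on we assume (A) and (B).

\subsection{The varieties $M$, $Y$ and $X$}\label{sec-three}

Let $M=Y\cap\{z_3=z_4=0\}\subset\PP^2\times\PP^2\times\PP^2$.

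\begin{lemma}\label{lem-blowups}
The variety $M$ is the blow-up of $\PP^2\times\PP^2$ along a copy of $S$, and $X$ is the blow-up of $Y$ along $M$.
Both centres have codimension two.
Both $M$ and $X$ are Fano manifolds.
\end{lemma}

\begin{proof}
The fibre of $M$ over $(x,y)$ is the projectivized kernel of
\[
\begin{pmatrix}F_0(x)&F_1(x)&F_2(x)\\ G_0(y)&G_1(y)&G_2(y)\end{pmatrix}.
\]
By (A), this matrix never vanishes.
So locally it can be brought to the form $\left(\begin{smallmatrix}1&0&0\\0&f&g\end{smallmatrix}\right)$ by row and column operations.
In this form, $S$ projects isomorphically onto $\{f=g=0\}$, and $M$ is given by $z_0=0$ and $fz_1+gz_2=0$.
This is the blow-up along $S$.
In particular $M$ is a smooth fourfold.

The variety $Y$ is connected, because its fibres over $\PP^2\times\PP^2$ are projective spaces.
The sections $z_3,z_4$ cut out $M$ in codimension two in $Y$.
Hence the last equation of \eqref{eq-X} defines the blow-up of $Y$ along $M$.
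By adjunction, $-K_M=\cO(1,1,1)|_M$, and $-K_X$ is the restriction of the line bundle of multidegree
\[
(3,3,5,2)-(2,0,1,0)-(0,2,1,0)-(0,0,1,1)=(1,1,2,1).
\]
Both are ample.
\end{proof}

\subsubsection{A second description of $X$}
Put $T=\PP^2_x\times\PP^2_y\times\PP^1_w$ and $\cV=\cO^{\oplus3}\oplus\cO(0,0,-1)$.
Consider the map of bundles on $T$
\begin{equation}\label{eq-sigma}
\sigma=(s_0,\ s_1,\ s_2,\ w_0s_3+w_1s_4)\colon\ \cV\longrightarrow\cE .
\end{equation}
The equation $z_3w_1=z_4w_0$ defines the bundle of lines in $\cV$.
Hence $X$ is the scheme of lines in $\cV$ killed by $\sigma$.
Writing $\PP(-)=\operatorname{Proj}\operatorname{Sym}(-)$, we get
\begin{equation}\label{eq-proj}
X=\PP(\coker\sigma^\vee),\qquad
S':=\PP(\coker\sigma)=\{w_0s_3+w_1s_4=0\}\subset S\times\PP^1 .
\end{equation}
The surface $S'$ is the blow-up of $S$ at the sixteen points of $\Gamma$.

\begin{lemma}\label{lem-hodge}
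The varieties $M$, $Y$ and $X$ are rational and of Hodge--Tate type.
Their Hodge numbers are given in Table \ref{table-hodge}.
\end{lemma}

\begin{table}[ht]
\caption{Hodge numbers}\label{table-hodge}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
Variety & Dimension & $h^{0,0},h^{1,1},\dots$ & Rank of cohomology\\\hline
$S$ & $2$ & $1,10,1$ & $12$\\\hline
$S'$ & $2$ & $1,26,1$ & $28$\\\hline
$M$ & $4$ & $1,3,13,3,1$ & $21$\\\hline
$Y$ & $6$ & $1,3,6,23,6,3,1$ & $43$\\\hline
$X$ & $6$ & $1,4,9,36,9,4,1$ & $64$\\\hline
\end{tabular}
\end{table}

\begin{proof}
By (A), the map $\sigma$ has rank at least one everywhere, so $S'$ embeds in $T$ as the locus of rank one.
The projection $X\to T$ is a Zariski locally trivial $\PP^1$-bundle over $T\setminus S'$ and a Zariski locally trivial $\PP^2$-bundle over $S'$.
So $X$ is rational.
In the Grothendieck ring of varieties, with $\mathbb L=[\mathbb A^1]$, this description and Lemma \ref{lem-blowups} give
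\[
[X]=(1+\mathbb L)[T]+\mathbb L^2[S'],\qquad
[M]=[\PP^2]^2+\mathbb L[S],\qquad [X]=[Y]+\mathbb L[M].
\]
Taking Hodge polynomials gives the table and the vanishing of all other Hodge numbers.
Rationality of $M$ and $Y$ follows from Lemma \ref{lem-blowups}.
\end{proof}

\subsection{The derived category of $X$}

We use the projectivization formula of Jiang and Leung.

\begin{theorem}[\cite{JL}]\label{thm-JL}
Let $T$ be a smooth variety.
Let $\cG$ be a coherent sheaf of rank $r$ on $T$ that is the cokernel of an injective map of locally free sheaves, and put $\cG'=\mathcal{E}xt^1(\cG,\cO_T)$.
Suppose that $\PP(\cG)$ and $\PP(\cG')$ are smooth and irreducible, of dimensions $\dim T+r-1$ and $\dim T-r-1$.
Then $D^b(\PP(\cG))$ has a semiorthogonal decomposition into one copy of $D^b(\PP(\cG'))$ and $r$ copies of $D^b(T)$.
\end{theorem}

Take $\cG=\coker\sigma^\vee$.
Then $r=2$ and $\cG'=\coker\sigma$.
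By \eqref{eq-proj}, the two projectivizations are $X$ and $S'$, of dimensions $6$ and $2$, while $\dim T=5$.
So the hypotheses hold, and
\begin{equation}\label{eq-sod}
D^b(X)=\big\langle D^b(S'),\,D^b(T),\,D^b(T)\big\rangle .
\end{equation}

\section{Quantum Euler classes and non-semisimplicity}\label{sec-euler}

\subsection{The norm of the quantum Euler class}

Let $V$ be a smooth variety with no odd cohomology.
Let $\{\phi_i\}$ be a homogeneous basis of $H^*(V,\C)$, let $\{\phi^i\}$ be the dual basis for the Poincar\'e pairing $\langle\cdot,\cdot\rangle$, and put $\bt=\sum t_i\phi_i$.
The big quantum product is given by
\[
\langle\phi_i\star\phi_j,\phi_l\rangle=\sum_{\beta}\sum_{n\geq0}\frac{Q^\beta}{n!}\langle\phi_i,\phi_j,\phi_l,\bt,\dots,\bt\rangle_{0,n+3,\beta}.
\]
Let $\Lambda_V$ be the $\C$-algebra generated by these formal series.
Then $QH(V)=H^*(V,\C)\otimes\Lambda_V$ is a commutative Frobenius algebra over $\Lambda_V$.

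We call $QH(V)$ \emph{nowhere semisimple} if $QH(V)\otimes_{\Lambda_V}K$ is not semisimple for any homomorphism from $\Lambda_V$ to a field $K$.
This covers the generic point, every point at which the series converge, and the small quantum cohomology.

The quantum Euler class and its norm are
\[
\bE_V=\sum_i\phi_i\star\phi^i,\qquad \Delta_V=\det(\bE_V\,\star)\in\Lambda_V .
\]
For $c\in QH(V)$ we have $\Tr(c\,\star)=\sum_i\langle c\star\phi_i,\phi^i\rangle=\langle \bE_V,c\rangle$.
Hence
\begin{equation}\label{eq-trace}
\langle\bE_V\star a,b\rangle=\Tr(a\star b\,\star).
\end{equation}
So $\Delta_V$ is a nonzero constant multiple of the Gram determinant of the trace form.

By \cite[Theorem 3.4]{Abr}, a commutative Frobenius algebra over a field of characteristic zero is semisimple if and only if its Euler class is a unit.
Therefore $QH(V)$ is nowhere semisimple if $\Delta_V=0$.

\subsubsection{Enriques surfaces}

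\begin{lemma}\label{lem-euler-enriques}
For an Enriques surface $S$ and $k\geq0$, we have $\Delta_{S\times\PP^k}=0$.
\end{lemma}

\begin{proof}
Put $V=S\times\PP^k$, and write a curve class as $(\beta_1,\beta_2)$.
If $\beta_1\neq0$, the space $\overline{\mathcal M}_{0,0}(S,\beta_1)$ has virtual dimension $-K_S\cdot\beta_1-1=-1$.
Its virtual class is zero, and so are its pullbacks to the spaces with marked points.
By the product formula \cite{Beh}, all genus-zero invariants of $V$ with $\beta_1\neq0$ vanish.
In particular $\Lambda_V$ is a subring of a power series ring over $\C$, and so it is reduced.

Let $a\in H^4(V)$ be the pullback of the point class of $S$.
A stable map with $\beta_1=0$ has constant projection to $S$.
On the corresponding moduli spaces we thus have $\mathrm{ev}_1^*a\cup\mathrm{ev}_2^*a=\mathrm{ev}_1^*(a\cup a)=0$.
It follows that $a\star a=0$.

For every $b$, multiplication by $a\star b$ is then nilpotent and has trace zero.
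By \eqref{eq-trace}, we get $\bE_V\star a=0$.
Since $a$ is part of a basis of $H^*(V,\C)$, the determinant $\Delta_V$ vanishes.
\end{proof}

\subsubsection{Blow-ups}
We need the following part of Iritani's decomposition theorem.

\begin{theorem}[{\cite[Theorem 1.1 and Corollary 1.2]{Iri}}]\label{thm-iritani}
Let $\widetilde V$ be the blow-up of a smooth variety $V$ along a smooth connected subvariety $Z$ of codimension two, where $V$ and $Z$ have no odd cohomology.
There are a commutative $\C$-algebra $R$, an injective homomorphism $\Lambda_{\widetilde V}\to R$, homomorphisms $\Lambda_V\to R$ and $\Lambda_Z\to R$, and an isomorphism of $R$-algebras
\[
QH(\widetilde V)\otimes R\ \cong\ \big(QH(V)\otimes R\big)\times\big(QH(Z)\otimes R\big).
\]
\end{theorem}

Here $R$ is a ring of formal series in the Novikov variables of $V$, a variable $q$ for the exceptional line, and the coordinates of $H^*(\widetilde V)$.
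The first homomorphism sends the Novikov monomial of a class $\beta$ to $Q^{\varphi_*\beta}q^{-D\cdot\beta}$, where $\varphi$ is the blow-down and $D$ is the exceptional divisor.
The other two are Iritani's changes of variables.

\begin{lemma}\label{lem-euler-blowup}
In the situation of Theorem \ref{thm-iritani}, if $\Delta_Z=0$, then $\Delta_{\widetilde V}=0$.
\end{lemma}

\begin{proof}
The trace form of a product of algebras is the orthogonal sum of the trace forms.
By \eqref{eq-trace}, the image of $\Delta_{\widetilde V}$ in $R$ is therefore a unit times the product of the images of $\Delta_V$ and $\Delta_Z$.
It is zero, and $\Lambda_{\widetilde V}\to R$ is injective.
\end{proof}

\begin{proposition}\label{prop-euler}
For every $k\geq0$, we have $\Delta_{M\times\PP^k}=0$ and $\Delta_{X\times\PP^k}=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-blowups}, the variety $M\times\PP^k$ is a blow-up with centre $S\times\PP^k$, and $X\times\PP^k$ is a blow-up with centre $M\times\PP^k$.
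Both centres have codimension two.
By Lemma \ref{lem-hodge}, none of the varieties involved has odd cohomology.
Starting from Lemma \ref{lem-euler-enriques}, apply Lemma \ref{lem-euler-blowup} twice.
\end{proof}

\subsection{A proof of Theorem \ref{main}}

By Lemma \ref{lem-choice}, we can choose the forms so that $S$ is unnodal and $\Gamma$ lies in the open set $S^\circ$ of Proposition \ref{prop-thirteen}.
Part (1) follows from Lemmas \ref{lem-blowups} and \ref{lem-hodge}.
Part (3) follows from Proposition \ref{prop-euler}.

For part (2), pick $p\in\Gamma$ and let $S_p$ be the blow-up of $S$ at $p$.
Then $S'$ is the blow-up of $S_p$ at fifteen points.
By Orlov's formula \cite{Orl}, the category $D^b(S')$ has a semiorthogonal decomposition into $D^b(S_p)$ and fifteen exceptional objects.
So Proposition \ref{prop-thirteen} gives an exceptional collection of length $28$ in $D^b(S')$.

The product of projective spaces $T$ has a full exceptional collection of length $18$.
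By \eqref{eq-sod}, we obtain an exceptional collection of length $28+18+18=64$ in $D^b(X)$.
Its exterior products with $\cO,\cO(1),\dots,\cO(k)$ form an exceptional collection of length $64(k+1)$ on $X\times\PP^k$.
\qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor-phantom}]
The codimension filtration on $K_0(S)$ has quotients $\Z$, $\Pic(S)=\Z^{10}\oplus\Z/2$ and $CH_0(S)$.
The last group is $\Z$ by \cite{BKL}.
So $K_0(S)$ is finitely generated of rank $12$, and its torsion subgroup has order at most two.

The class $\epsilon=1-[\omega_S]$ is nonzero, because its determinant is nontrivial.
It is torsion, because $\omega_S^{2}\cong\cO_S$ gives $4\epsilon=\epsilon^3=0$.
Thus $K_0(S)\cong\Z^{12}\oplus\Z/2$.
By \eqref{eq-sod} and Orlov's formula, $K_0(X)\cong\Z^{64}\oplus\Z/2$.

Let $\mathcal A$ be the orthogonal complement of our collection of length $64$.
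Additivity of $K_0$ gives $K_0(\mathcal A)\cong\Z/2$.
The Hochschild homology of $X$ has dimension $64$, and it is additive as well \cite{KuzHH}.
So $HH_*(\mathcal A)=0$.
Finally, $K_0(X\times\PP^k)\cong K_0(X)^{\oplus(k+1)}$ is not free, which excludes a full exceptional collection.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-HT}]
Take $M\times\PP^{n-4}$, and use Lemmas \ref{lem-blowups} and \ref{lem-hodge} and Proposition \ref{prop-euler}.
\end{proof}

\section{Exceptional line bundles on a blown-up Enriques surface}\label{sec-bundles}

Let $S$ be an unnodal Enriques surface.
For $p\in S$, let $\pi\colon S_p\to S$ be the blow-up and let $C$ be the exceptional curve.

The lattice $\Num(S_p)$, with its canonical class, is the same as that of the plane blown up at ten points.
We transport a collection from the rational surface by an isometry that reverses the positive cone, as Krah does in \cite{Kra}.
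We start from a three-block collection on the cubic surface due to Karpov and Nogin \cite{KN}, and extend it by the augmentation of Hille and Perling \cite{HP}.
With this choice, only simple and double points have to be imposed on linear systems.

\subsection{A vanishing lemma}

The \emph{positive cone} consists of the classes in $\Num(S)$ that have nonnegative square and positive degree with respect to an ample class.
We use two facts.
\begin{enumerate}
\item[(a)] By adjunction, every irreducible curve on $S$ has nonnegative square, since $S$ is unnodal.
By the Hodge index theorem, all effective divisors and all classes in the positive cone are therefore nef.
\item[(b)] A nonzero linear system without fixed components and of square zero has a class divisible by $2$ in $\Num(S)$.
Indeed, its members are sums of fibres of a genus-one fibration, and every such fibration on an Enriques surface has a double fibre.
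\end{enumerate}

\begin{lemma}\label{lem-vanishing}
Let $m\in\{-1,0,1,2\}$, and let $N$ be a line bundle on $S$ with $N^2=m^2+m-2$.
If $m\geq1$, assume that $N$ lies in the positive cone.
If $m=1$, assume also that $N$ is primitive in $\Num(S)$.
Then
\[
H^*\big(S_p,\ \pi^*N\otimes\cO(-mC)\big)=0
\]
for all $p$ in a nonempty Zariski open subset of $S$.
\end{lemma}

\begin{proof}
Riemann--Roch gives $\chi(N)=N^2/2+1$.

Suppose first that $m\in\{-1,0\}$.
Then $R\pi_*\cO(-mC)=\cO_S$ and $N^2=-2$.
By (a), neither $N$ nor $K_S-N$ is effective.
Since $\chi(N)=0$, all cohomology of $N$ vanishes.

Now let $m\geq1$, so that $R\pi_*\cO(-mC)=I_p^m$.
We have $H^2(S,N)=0$, because $K_S-N$ has negative degree.
It suffices to show that $H^1(S,N)=0$ and that
\begin{equation}\label{eq-jets}
H^0(S,N)\longrightarrow N\otimes\cO_S/I_p^m
\end{equation}
is an isomorphism for general $p$.

\emph{The case $m=1$.}
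Here $N^2=0$ and $\chi(N)=1$.
Suppose that $h^0(N)\geq2$, and let $B\neq0$ be the moving part of $|N|$.
By (a), we have $0=N^2\geq N\cdot B\geq B^2\geq0$.
By the Hodge index theorem and the primitivity of $N$, the class of $B$ is a positive integer multiple of $N$.
Since $N-B$ is effective or zero, $B$ is numerically equivalent to $N$.
This contradicts (b).
So $h^0(N)=1$ and $h^1(N)=0$.
The map \eqref{eq-jets} is an isomorphism when $p$ lies off the unique member of $|N|$.

\emph{The case $m=2$.}
Here $N^2=4$, and $N-K_S$ is nef and big.
By Kawamata--Viehweg vanishing, $h^1(N)=0$ and $h^0(N)=3$.
We claim that the rational map $S\dashrightarrow\PP^2$ given by $|N|$ is dominant.

Otherwise $|N|$ is composed with a pencil, and this pencil is linear because $H^1(S,\cO_S)=0$.
Then $N=jP+\Phi$, where $j\geq2$, the pencil $|P|$ has no fixed components, and $\Phi$ is effective or zero.
By (a), all terms on the right of
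\[
4=j^2P^2+2j\,P\cdot\Phi+\Phi^2
\]
are nonnegative.
Since $P^2$ is even, it is zero.
By (b), the number $P\cdot\Phi$ is even, so it is zero too.
Thus $P\cdot N=0$, which contradicts the Hodge index theorem.

The claim follows.
At a general point $p$, the map is defined and has invertible differential.
This says that \eqref{eq-jets} is an isomorphism.
\end{proof}

\subsection{Thirteen vectors}

Let $I_{1,10}$ be the lattice with orthogonal basis $\ell,e_1,\dots,e_{10}$, where $\ell^2=1$ and $e_i^2=-1$.
Put $\kappa=3\ell-e_1-\dots-e_{10}$, so that $\kappa^2=-1$.
For $D\in I_{1,10}$, define
\begin{equation}\label{eq-mn}
m(D)=\kappa\cdot D,\qquad \nu(D)=D+m(D)\,\kappa .
\end{equation}
Both maps are linear.
We have $\nu(D)\in\kappa^\perp$ and $\nu(D)^2=D^2+m(D)^2$.

Put $e=e_1+\dots+e_6$.
Let $D_1,\dots,D_{13}$ be the following vectors, in this order:
\begin{equation}\label{eq-list}
\begin{gathered}
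e_4,\quad e_4+e_7,\quad e_4+e_8,\quad e_4+e_9,\quad e_4+e_{10},\quad e_5,\quad e_6,\\
\ell-e_1,\quad \ell-e_2,\quad \ell-e_3,\quad \ell,\quad 2\ell-e_1-e_2-e_3,\quad 3\ell-e .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem-vectors}
Let $i<j$, and put $D=D_j-D_i$ and $m=m(D)$.
\begin{enumerate}
\item We have $m\in\{-1,0,1,2\}$ and $\nu(D)^2=m^2+m-2$.
\item If $m\geq1$, then $\ell\cdot\nu(D)>0$.
\item If $m=1$, then $\nu(D)$ is primitive.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we check the range of $m$ and the equivalent identity $D^2=m-2$.
The nine vectors other than $D_2,\dots,D_5$ form three blocks
\[
(D_1,D_6,D_7),\qquad (D_8,D_9,D_{10}),\qquad (D_{11},D_{12},D_{13}).
\]
Table \ref{table-diff} lists all differences between them.
In the table, $a,a'$ are distinct elements of $\{1,2,3\}$, and $b,b'$ are distinct elements of $\{4,5,6\}$.

\begin{table}[ht]
\caption{Differences between the nine vectors}\label{table-diff}
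\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|c|c|}\hline
Blocks & $D$ & $m$ & $D^2$\\\hline
$(1,1)$, $(2,2)$ & $e_b-e_{b'}$,\quad $e_a-e_{a'}$ & $0$ & $-2$\\\hline
$(3,3)$ & $\ell-e_1-e_2-e_3$,\quad $\ell-e_4-e_5-e_6$,\quad $2\ell-e$ & $0$ & $-2$\\\hline
$(1,2)$ & $\ell-e_a-e_b$ & $1$ & $-1$\\\hline
$(2,3)$ & $e_a$,\quad $\ell-e_a-e_{a'}$,\quad $2\ell-e+e_a$ & $1$ & $-1$\\\hline
$(1,3)$ & $\ell-e_b$,\quad $2\ell-e_1-e_2-e_3-e_b$,\quad $3\ell-e-e_b$ & $2$ & $0$\\\hline
\end{tabular}
\end{table}

The remaining differences are $e_c$, $e_c-e_{c'}$ and $(D_j-D_1)-e_c$, where $c,c'$ are distinct elements of $\{7,\dots,10\}$ and $j\geq6$.
The first two have $(m,D^2)=(1,-1)$ and $(0,-2)$.
In the third, $D_j-D_1$ appears in the table, and subtracting $e_c$ lowers both $m$ and $D^2$ by one.
This proves (1).

The coefficient of $\ell$ does not decrease along \eqref{eq-list}.
Hence $\ell\cdot\nu(D)=\ell\cdot D+3m\geq3m$, which gives (2).

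For (3), some $e_c$ with $7\leq c\leq10$ does not occur in $D$.
Its coefficient in $\nu(D)=D+\kappa$ is $-1$.
\end{proof}

\subsection{A proof of Proposition \ref{prop-thirteen}}

The vector $\kappa$ is characteristic and has square $-1$.
So $\kappa^\perp$ is an even unimodular lattice of signature $(1,9)$.
The lattice $\Num(S)$ has the same properties, and hence there is an isometry $\psi\colon\kappa^\perp\to\Num(S)$.

The nonzero real vectors of nonnegative square in $\kappa^\perp\otimes\mathbb R$ form two connected components.
They are distinguished by the sign of the pairing with $\ell$, because $\ell^\perp$ is negative definite.
Replacing $\psi$ by $-\psi$ if necessary, we may assume that $\psi(v)$ lies in the positive cone whenever $v^2\geq0$ and $\ell\cdot v>0$.
Since $\kappa^\perp$ is free, we can lift $\psi$ to a homomorphism $\widehat\psi\colon\kappa^\perp\to\Pic(S)$.

Define line bundles on $S_p$ by
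\[
L_i=\pi^*\widehat\psi\big(\nu(D_i)\big)^{-1}\otimes\cO\big(m(D_i)\,C\big),\qquad 1\leq i\leq13 .
\]
Each $L_i$ is exceptional, because $H^*(S_p,\cO)=\C$.
For $i<j$ and $D=D_j-D_i$, the linearity of \eqref{eq-mn} gives
\[
\Ext^*(L_j,L_i)=H^*\Big(S_p,\ \pi^*\widehat\psi\big(\nu(D)\big)\otimes\cO\big(-m(D)\,C\big)\Big).
\]
By Lemma \ref{lem-vectors}, the line bundle $N=\widehat\psi(\nu(D))$ and the integer $m=m(D)$ satisfy the hypotheses of Lemma \ref{lem-vanishing}.
So this group vanishes for $p$ in a nonempty open subset of $S$.
Let $S^\circ$ be the intersection of these finitely many open sets.
For $p\in S^\circ$, the sequence $L_1,\dots,L_{13}$ is an exceptional collection.
\qed

\end{document}
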